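\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage[numbers, sort&compress]{natbib}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title[Stationary ballistic deposition: a short proof]{A short proof of the existence of stationary ballistic deposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ballistic deposition is a model of interface growth in which unit blocks rain down on $\zz^d$ and stick where they first touch the pile. Chatterjee proved that the interface, viewed from its height at the origin, has a stationary law whose gradient is integrable and invariant under all symmetries of the lattice. This note gives a short, self-contained proof. One exact computation, the mean of a sum over paths, yields the construction of the process, its Feller property and its linear growth. Tightness then follows by writing the height of one column as the sum of its jumps. The argument gives an explicit constant, and it works on any connected graph of bounded degree.
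\end{abstract}

\maketitle

\section{Introduction}
\subsection{The model}\label{modelsec}
Ballistic deposition originates in the work of Vold~\cite{vold} on sedimentation. Its lattice version describes a surface of height $h(t,x)\in\zz$ above the site $x\in \zz^d$ at time $t\ge0$. Each site $x$ carries a clock that rings at the points of a rate one Poisson process $P_x\subseteq(0,\infty)$, and different clocks are independent. The height at $x$ is left-continuous in time and changes only at the times $s\in P_x$, when it jumps to
\begin{equation}\label{rule}
h(s+,x)=\max\Bigl\{h(s,x)+1,\ \max_{y\sim x}h(s,y)\Bigr\}.
\end{equation}
Here $y\sim x$ means that $|x-y|_1=1$. The initial surface may be any element of $\Omega:=\zz^{\zz^d}$, which carries the product topology and its Borel $\sigma$-algebra.

On the infinite lattice there is no first ring, so the process is defined by a limit, as in \cite[Section 2]{chatterjee}. If the clocks outside a finite set $D$ are switched off, then \eqref{rule} can be applied one ring at a time and determines a process $h_D$. We let $h$ be the pointwise limit of $h_D$ as $D\uparrow\zz^d$. That this limit exists and is finite will be part of the proof.

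\subsection{Results}
Define the centered surface
\[
w(t,x):=h(t,x)-h(t,0),
\]
which takes values in the closed set $\Omega_0:=\{f\in\Omega: f(0)=0\}$. The gradient of $f\in\Omega$ is $\delta f(x):=(f(x+e_i)-f(x))_{1\le i\le d}$, where $e_1,\ldots,e_d$ are the coordinate vectors. Our aim is to give a simple proof of the following result. It is the main theorem of Chatterjee~\cite[Theorem 1.1]{chatterjee}, with an explicit bound in place of the assertion of integrability.

\begin{thm}\label{mainthm}
For every $d\ge1$, the processes $\{w(t,\cdot)\}_{t\ge0}$ and $\{\delta h(t,\cdot)\}_{t\ge0}$ are time-homogeneous Markov processes, and there is a random element $g$ of $\Omega_0$ with the following properties.
\begin{enumerate}
\item[(a)] The law of $g$ is stationary for $w$, and the law of $\delta g$ is stationary for $\delta h$.
\item[(b)] For all $x,y\in\zz^d$, we have $\ee|g(x)-g(y)|\le (4d+2e)|x-y|_1$. In particular, $g(x)$ and $\delta g(x)$ are integrable for every $x$.
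\item[(c)] If $\sigma$ is a translation or any other automorphism of the lattice $\zz^d$, then $\delta(g\circ\sigma)$ has the same law as $\delta g$.
\end{enumerate}
\end{thm}

\subsection{Review of the literature}
The law of large numbers for ballistic deposition on $\zz^d$ is due to Sepp\"al\"ainen~\cite{seppalainen}. Penrose~\cite{penrose} obtained moment bounds, a duality, and a logarithmic lower bound on the variance of the height when $d=1$. A linear upper bound on the variance was recently proved by Sudijono~\cite{sudijono}. Chatterjee~\cite{chatterjee} conjectures that the stationary law is not unique; we do not address that question.

The only earlier proof of Theorem \ref{mainthm} that we know is the one in \cite{chatterjee}, and we keep its guiding idea: a steep surface grows quickly, so linear growth bounds the time average of the gradient, and Krylov--Bogoliubov averaging then gives a stationary law. Related arguments appear in \cite{chatterjeelocal, dgr}. The idea is also akin to the tightness argument of Dekking and Host~\cite{dh} for branching random walks, especially in the form used in \cite{bdz}.

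In \cite{chatterjee}, this plan rests on three separate arguments.
\begin{enumerate}
\item The process is constructed, and shown to depend continuously on its initial state, by a backward exploration of the clocks. This involves stopping times of a reversed filtration and a topology on clock configurations \cite[Lemmas 2.9--2.12]{chatterjee}.
\item Linear growth is imported from \cite[Proposition 2.1]{penrose}, where it is proved from a path representation by a union bound, a Poisson tail estimate and an integration of the tail.
\item The gradient is bounded by combining a short-time estimate, a limit of Riemann sums, translation invariance, and an inequality for the gap between a maximum and an average \cite[Lemmas 2.1 and 2.3--2.6]{chatterjee}.
\end{enumerate}
Here the first two are replaced by the single identity $\ee Z(t,x)=e^{(2d+e)t}$ for a sum $Z(t,x)$ over paths. The finiteness of $Z$ gives (1), and Jensen's inequality gives (2). The third is replaced by the observation that each jump of a column is at least the amount by which a given neighbor exceeds it. This bounds the gradient on one oriented edge at a time, so that expected heights at different sites never have to be compared. The whole estimate is the display \eqref{key}.

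The tools are not new. The formula for the height as a maximum over paths (Lemma \ref{pathlmm}) is a version of \cite[Lemma 4.1]{penrose}; see also \cite[Section 5]{cds}. The closest relative of Lemma \ref{zlmm} is the path count in \cite[Section 3]{sudijono}, where Poisson factorial moments give tail bounds for the height and range of the dual process. Replacing a maximum by a sum of exponentials and applying Jensen's inequality is the annealed bound from the theory of directed polymers~\cite{comets}. No result from the works named in this subsection is assumed below.

\section{Proof of Theorem \ref{mainthm}}
We use two textbook facts about Poisson processes, both special cases of the Mecke equation \cite[Theorems 4.1 and 4.4]{lastpenrose}.
\begin{enumerate}
\item[(P1)] For any sites $y_1,\ldots,y_n$, distinct or not, the expected number of sequences $t>s_1>\cdots>s_n$ with $s_i\in P_{y_i}$ for all $i$ is $t^n/n!$.
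\item[(P2)] If $X$ is a nonnegative left-continuous process and each $X(s)$ is determined by the rings before time $s$, then for any $x$ and $t$,
\[
\ee\sum_{s\in P_x,\, s<t}X(s)=\int_0^t\ee X(s)\,ds.
\]
\end{enumerate}

A \emph{path} $\gamma$ from $(t,x)$ consists of sites $x=x_0,x_1,\ldots,x_n$ and times $t>s_1>\cdots>s_n$, where $n\ge0$, such that
\[
s_i\in P_{x_{i-1}}\quad\text{and}\quad |x_i-x_{i-1}|_1\le1\qquad\text{for } 1\le i\le n.
\]
Thus a path runs backward in time, and at each ring that it uses, it either moves to a neighbor or stays where it is. It is free to skip rings. Let $z(\gamma):=x_n$ be its last site, and let $k(\gamma):=\#\{i: x_i=x_{i-1}\}$ be its number of stays. Let $\Gamma(t,x)$ be the set of paths from $(t,x)$, and define
\[
Z(t,x):=\sum_{\gamma\in\Gamma(t,x)}e^{k(\gamma)}.
\]

\begin{lmm}\label{zlmm}
For all $t\ge0$ and $x\in\zz^d$, $\ee Z(t,x)=e^{(2d+e)t}$.
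\end{lmm}
\begin{proof}
A step is either one of $2d$ moves, of weight $1$, or a stay, of weight $e$. So the site sequences with $n$ steps have total weight $(2d+e)^n$. For each of them, the expected number of choices for the times is $t^n/n!$, by (P1). Now sum over $n$.
\end{proof}

Every term of $Z(t,x)$ is at least $1$, and $\Gamma(t,x)$ increases with $t$. Hence, almost surely, \emph{all the sets $\Gamma(t,x)$ are finite}. From now on we work on this event, which does not involve the initial surface. The next lemma constructs the process.

\begin{lmm}\label{pathlmm}
For every initial surface $f\in\Omega$, the limit $h=\lim_D h_D$ exists, obeys the rule \eqref{rule}, and is given by
\begin{equation}\label{lpp}
h(t,x)=\max_{\gamma\in\Gamma(t,x)}\bigl(f(z(\gamma))+k(\gamma)\bigr).
\end{equation}
\end{lmm}
\begin{proof}
Call the right side $H(t,x)$. Then $H(0,x)=f(x)$. The set $\Gamma(t,x)$ changes only just after $t$ reaches a time $s\in P_x$. The paths added at that moment are those with $s_1=s$. Such a path is either a stay followed by an arbitrary path from $(s,x)$, or a move to some $y\sim x$ followed by an arbitrary path from $(s,y)$. Therefore
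\[
H(s+,x)=\max\Bigl\{H(s,x),\ H(s,x)+1,\ \max_{y\sim x}H(s,y)\Bigr\},
\]
which is \eqref{rule}. The same reasoning applies when the clocks outside a finite set $D$ are switched off, and in that case the rule determines the process. So $h_D(t,x)$ is the maximum in \eqref{lpp} restricted to paths that use only rings in $D$. Since $\Gamma(t,x)$ is finite, $h_D(t,x)=H(t,x)$ for all large enough $D$.
\end{proof}

The Markov and Feller properties can be read off from this formula.

\begin{lmm}\label{markovlmm}
The process $w$ is a time-homogeneous Markov process, and its transition operators $\cp_t$ map bounded continuous functions to bounded continuous functions.
\end{lmm}
\begin{proof}
For $s\le t$, let $\Psi_{s,t}f(x)$ be the maximum in \eqref{lpp} restricted to paths with all their times in $[s,t)$, and put $\Theta_{s,t}f:=\Psi_{s,t}f-\Psi_{s,t}f(0)$. Cutting paths at time $s$ shows that $h(t,\cdot)=\Psi_{s,t}h(s,\cdot)$. As $\Psi_{s,t}$ commutes with the addition of constants, it follows that
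\[
w(t,\cdot)=\Theta_{s,t}w(s,\cdot).
\]
The random map $\Theta_{s,t}$ is independent of the rings before time $s$ and is distributed as $\Theta_{0,t-s}$. So $w$ is Markov, with $\cp_t\Phi(f)=\ee\Phi(\Theta_{0,t}f)$. Given the clocks, each coordinate of $\Theta_{0,t}f$ depends on only finitely many coordinates of $f$, so $\Theta_{0,t}$ is continuous. The second claim now follows by dominated convergence.
\end{proof}

For the rest of the proof, take $h(0,\cdot)\equiv0$ and let $C:=4d+2e$. The main estimate is the following.

\begin{lmm}\label{keylmm}
For all $t\ge0$ and $x,y\in\zz^d$,
\[
\int_0^t\ee|h(s,y)-h(s,x)|\,ds\le C|x-y|_1\,t.
\]
\end{lmm}
\begin{proof}
By the triangle inequality, we may assume that $y\sim x$. Let $X(s):=\max\{h(s,y)-h(s,x),0\}$. The height $h(t,x)$ is the sum of its jumps before time $t$, and by \eqref{rule}, the jump at $s\in P_x$ is at least $X(s)$. Also, $h(t,x)\le\log Z(t,x)$ by \eqref{lpp}. So (P2), Jensen's inequality and Lemma \ref{zlmm} give
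\begin{equation}\label{key}
\begin{split}
\int_0^t\ee X(s)\,ds=\ee\sum_{s\in P_x,\,s<t}X(s)&\le\ee h(t,x)\\
&\le\log\ee Z(t,x)=(2d+e)t.
\end{split}
\end{equation}
Exchange $x$ and $y$, and add the two bounds.
\end{proof}

It remains to average over time. This is the Krylov--Bogoliubov argument, which we write out in full.

\begin{proof}[Proof of Theorem \ref{mainthm}]
For $n\ge1$, let $\mu_n$ be the law of $w(U_n,\cdot)$, where $U_n$ is uniform on $[0,n]$ and independent of the clocks. By Lemma \ref{keylmm},
\begin{equation}\label{moment}
\int|f(x)-f(y)|\,d\mu_n(f)\le C|x-y|_1.
\end{equation}
List the nonzero sites as $v_1,v_2,\ldots$, and take $\ve>0$. The set of all $f\in\Omega_0$ such that $|f(v_j)|\le 2^jC|v_j|_1/\ve$ for every $j$ is compact. By \eqref{moment} and Markov's inequality, it has $\mu_n$-measure at least $1-\ve$ for every $n$. So by Prokhorov's theorem, a subsequence of $\{\mu_n\}$ converges weakly to a probability measure $\mu$ on $\Omega_0$. Let $g$ have law $\mu$. The integrand in \eqref{moment} is nonnegative and continuous, so the bound passes to the limit. This proves (b).

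Next, take $t\ge0$ and a bounded continuous function $\Phi$. By the Markov property,
\begin{align*}
&\biggl|\int\cp_t\Phi\,d\mu_n-\int\Phi\,d\mu_n\biggr|\\
&\qquad=\frac1n\biggl|\int_t^{n+t}\ee\Phi(w(s,\cdot))\,ds-\int_0^n\ee\Phi(w(s,\cdot))\,ds\biggr|\le\frac{2t\sup|\Phi|}{n}.
\end{align*}
Since $\cp_t\Phi$ is bounded and continuous by Lemma \ref{markovlmm}, passing to the limit gives $\int\cp_t\Phi\,d\mu=\int\Phi\,d\mu$. Thus $\mu$ is stationary for $w$. The map $\delta$ is a homeomorphism from $\Omega_0$ onto the space of gradient fields, because $f(x)$ is recovered by summing increments along a lattice path from $0$ to $x$. As $\delta h=\delta w$, the gradient process is also a time-homogeneous Markov process, and the law of $\delta g$ is stationary for it. This proves (a).

Finally, a lattice automorphism $\sigma$ preserves the rule \eqref{rule}, the law of the clocks, and the flat initial surface. Hence each $\mu_n$ is invariant under the continuous map $f\mapsto f\circ\sigma-f(\sigma(0))$, and therefore so is $\mu$. Taking gradients proves (c).
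\end{proof}

\begin{remark}
The symmetry of $\zz^d$ was used only for (c). Consider the rule \eqref{rule} on any connected graph with degrees at most $\Delta$ and a marked vertex $0$. Lemma \ref{zlmm} becomes $\ee Z(t,x)\le e^{(\Delta+e)t}$, and the rest of the argument for $w$ is unchanged. So $w$ has a stationary law under which $\ee|g(x)-g(y)|$ is at most $2(\Delta+e)$ times the graph distance between $x$ and $y$.
\end{remark}

\end{document}
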